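\documentclass{elsart}
\usepackage{amssymb,amsfonts}

\newcommand{\diag}{\mathop{\rm Diag}\nolimits}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\id}{\mathbb{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{A norm inequality for sums of geometric means of positive definite matrices, and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A_1,\ldots,A_K$ and $B_1,\ldots,B_K$ be positive definite matrices, not assumed to commute,
and let $0<t<1$ and $r,s>0$. We prove that
\[
|||\sum_{k=1}^K (A_k^s\,\sharp_t\,B_k^s)^r||| \le
|||\Big((\sum_{k=1}^K A_k)\,\sharp_t\,(\sum_{k=1}^K B_k)\Big)^{rs}|||
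\]
holds in all dimensions and for all unitarily invariant norms if and only if $r\ge1$ and $s\ge1$.
The same is true for the Karcher mean of any number of matrices.
This strengthens Audenaert's inequality for commuting pairs and settles a conjecture of Freewan and Hayajneh,
which is true for $r,s\ge1$ and false for all other exponents.
For the Schatten $p$-norm, their inequality holds precisely when $1-\min(r,s)\le(1-1/\max(r,s))/p$.
\end{abstract}
\end{frontmatter}

If a matrix $X$ has real spectrum, $\lambda(X)$ will be the list of its eigenvalues, largest first.
Products and powers of such lists are taken entrywise.
The symbols $\prec_w$ and $\prec_{\log}$ stand for weak majorisation and log-majorisation.
Increasing convex functions preserve $\prec_w$, and $x\prec_{\log}y$ implies $x^b\prec_w y^b$ for every $b>0$.
For $X,Y\ge0$, the relation $\lambda(X)\prec_w\lambda(Y)$ is equivalent to $|||X|||\le|||Y|||$ for all unitarily invariant norms
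\cite{bhatia}. We write $\|X\|_p=(\tr|X|^p)^{1/p}$ for $p>0$, $\|X\|_\infty$ for the operator norm, and $p'$ for the exponent
conjugate to $p\in[1,\infty]$. The diagonal part of $X$ is $\diag(X)$, and $x_+=\max(x,0)$.

For $X,Y\ge0$ and $0<b\le1$ we have, by \cite{bhatia} and \cite{araki} respectively,
\be
\lambda(XY)\prec_{\log}\lambda(X)\lambda(Y), \label{eq:horn}
\ee
\be
\lambda(X^{b/2}Y^bX^{b/2})\prec_{\log}\lambda^b(X^{1/2}YX^{1/2}). \label{eq:araki}
\ee
If $X_k\ge0$ and $f:[0,\infty)\to[0,\infty)$ is convex with $f(0)=0$, a theorem of Kosem \cite{kosem}
(see also Bourin and Uchiyama \cite{BU}) states that
\be
\lambda\Big(\sum_k f(X_k)\Big)\prec_w\lambda\Big(f\big(\sum_k X_k\big)\Big). \label{eq:super}
\ee
In the other direction, Rotfel'd's inequality \cite{bhatia} gives
\be
\tr\Big(\sum_k X_k\Big)^b\le\sum_k\tr X_k^b,\qquad 0<b\le1. \label{eq:rotfeld}
\ee

Fix $n\ge2$ and positive weights $w_1,\ldots,w_n$ with sum $1$.
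The \emph{Karcher mean} $\Lambda(\bX)$ of a tuple $\bX=(X_1,\ldots,X_n)$ of positive definite matrices
is the unique solution $G>0$ of
\[
\sum_{j=1}^n w_j\log(G^{-1/2}X_jG^{-1/2})=0.
\]
For $n=2$ and weights $(1-t,t)$ it is the weighted geometric mean
\[
A\,\sharp_t\,B=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2},
\]
and for commuting matrices it equals $\prod_jX_j^{w_j}$.
Operations on tuples act componentwise; for instance, $\bX^s=(X_1^s,\ldots,X_n^s)$.
The Karcher mean is monotone, invariant under congruences, and jointly concave \cite{LL,LP}. Being homogeneous, it is also superadditive:
\be
\sum_k\Lambda(\bX_k)\le\Lambda\Big(\sum_k\bX_k\Big). \label{eq:concave}
\ee
The defining equation shows that $\Lambda(T\otimes\bX)=T\otimes\Lambda(\bX)$ for $T>0$, and that
$\Lambda(\wedge^m\bX)=\wedge^m\Lambda(\bX)$ for antisymmetric tensor powers.

Two further facts are due to Ando and Hiai \cite{AH} when $n=2$:
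\be
\Lambda(\bX^s)\le\|\Lambda(\bX)\|_\infty^{s-1}\,\Lambda(\bX),\qquad s\ge1, \label{eq:AH}
\ee
\be
\lambda\big(\Lambda(\bX^a)^{1/a}\big)\prec_{\log}\lambda\Big(\exp\sum_j w_j\log X_j\Big),\qquad a>0. \label{eq:LE}
\ee
For general $n$, (\ref{eq:AH}) goes back to Yamazaki \cite{yamazaki} and appears in this form in \cite{HSW}, Corollary 3.4.
For (\ref{eq:LE}) see \cite{HP} or \cite{hiai24}, Section 5.

From here on, $\bA_k=(A_{k,1},\ldots,A_{k,n})$, $k=1,\ldots,K$, are tuples of positive definite $d\times d$ matrices,
$\bS=(S_1,\ldots,S_n)=\sum_k\bA_k$ is their sum, and
\[
G_k=\Lambda(\bA_k),\qquad H_k=\Lambda(\bA_k^s),\qquad F=\sum_{k=1}^KG_k.
\]
By (\ref{eq:concave}), $F\le\Lambda(\bS)$.

\bigskip

Three lemmas come first. The first one locates $H_k$ relative to $G_k$ when $s\ge1$.
It is obtained by the antisymmetric tensor method of \cite{AH}.
\begin{lemma}\label{lem:ratio}
Let $s\ge1$ and $Y_k=G_k^{-1/2}H_kG_k^{-1/2}$. Then $\lambda(Y_k)\prec_{\log}\lambda^{s-1}(G_k)$.
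\end{lemma}
\textit{Proof.}
Inequality (\ref{eq:AH}) says that $\|Y_k\|_\infty\le\|G_k\|_\infty^{s-1}$.
Replacing $\bA_k$ by $\wedge^m\bA_k$ replaces $G_k$, $H_k$ and $Y_k$ by their $m$-th antisymmetric powers. Hence
\[
\prod_{i=1}^m\lambda_i(Y_k)\le\prod_{i=1}^m\lambda_i(G_k)^{s-1},\qquad m=1,\ldots,d.
\]
Equality holds for $m=d$, where the matrices $\wedge^dA_{k,j}$ are scalars.
\qed

\bigskip

The second lemma takes the place of the first when $s<1$.
For $n=2$ and $u=1/s$ it is a case of Hiai's concavity theorem for operator means \cite{hiai13}.
The proof below uses the tensor product argument by which Ando \cite{ando} derived Lieb's concavity theorem.
\begin{lemma}\label{lem:trace}
Let $0<s<1$ and $u\ge1/s$, and put $M=\Lambda(\bS^s)$. Then, for every $d\times d$ matrix $W$,
\[
\sum_{k=1}^K\tr(W^*H_kW)^u\le\tr(W^*MW)^u.
\]
\end{lemma}
\textit{Proof.}
By continuity we may take $W$ invertible. Let $X_1,\ldots,X_K>0$ and $X=\sum_kX_k$.
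Since $X_k^{1-s}\otimes A_{k,j}^s=(X_k\otimes\id)\,\sharp_s\,(\id\otimes A_{k,j})$, superadditivity of $\sharp_s$ gives
$\sum_kX_k^{1-s}\otimes A_{k,j}^s\le X^{1-s}\otimes S_j^s$ for each $j$.
By (\ref{eq:concave}) and monotonicity,
\[
\sum_kX_k^{1-s}\otimes H_k=\sum_k\Lambda(X_k^{1-s}\otimes\bA_k^s)\le\Lambda(X^{1-s}\otimes\bS^s)=X^{1-s}\otimes M.
\]
Apply this to the transposes of the $X_k$, and evaluate both sides at the vector obtained by stacking the columns of $W$.
The result is
\be
\sum_k\tr X_k^{1-s}W^*H_kW\le\tr X^{1-s}W^*MW. \label{eq:lieb}
\ee
Now choose $X_k=(W^*H_kW)^{(u-1)/(1-s)}$, so that the left-hand side of (\ref{eq:lieb}) is $\tau=\sum_k\tr(W^*H_kW)^u$.
The assumption $u\ge1/s$ means that $(1-s)u'\le1$. Thus (\ref{eq:rotfeld}) yields
\[
\tr X^{(1-s)u'}\le\sum_k\tr X_k^{(1-s)u'}=\tau.
\]
H\"older's inequality in (\ref{eq:lieb}) then gives $\tau\le\tau^{1/u'}\|W^*MW\|_u$, which is the claim.
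\qed

\bigskip

The third lemma supplies the building block for the counterexamples.
Its rows and columns are indexed by a set containing $0$. The index $0$ is placed first, and $e_j$ denotes the standard basis vectors.
\begin{lemma}\label{lem:block}
Let $0<t<1$, suppose that $r<1<s$ or $s<1<r$ with $r,s>0$, and put $\mu=\min(r,s)$.
There is a constant $c=c(r,s,t)>0$ with the following property.
For every sufficiently large integer $m$, and $\epsilon=2^{-m}$, there exist positive definite diagonal matrices $D,E$ of size $\ell\le2m$
with $D^{1-t}E^t=\id$, and positive definite matrices $A,B$ of size $1+\ell$, such that
\be
A\le cm^2(\epsilon\oplus D),\qquad B\le cm^2(\epsilon\oplus E), \label{eq:upper}
\ee
\be
\langle e_0,(A^s\,\sharp_t\,B^s)^re_0\rangle\ge\epsilon^\mu/c. \label{eq:lower}
\ee
\end{lemma}
\textit{Proof.}
We will use two standard facts. A matrix $X\ge0$ of size $1+\ell$ satisfies $X\le(1+\ell)\diag(X)$, and
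\be
X^\theta=\frac{\sin\pi\theta}{\pi}\int_0^\infty\big(\id-x(X+x)^{-1}\big)x^{\theta-1}\,dx,\qquad0<\theta<1. \label{eq:int}
\ee

Suppose first that $r<1<s$, and let $\theta=1/s$. We use the indices $0,\pm1,\ldots,\pm m$, so $\ell=2m$.
Let $z$ be the positive vector with $z_0^2=\epsilon$ and $z_j^2=2^{-|j|}$ for $j\ne0$.
For $j=1,\ldots,m$, define the diagonal entries of $D$ and $E$ by
\[
D_j=2^{-j},\quad E_j=2^{j(1-t)/t},\qquad D_{-j}=2^{jt/(1-t)},\quad E_{-j}=2^{-j}.
\]
Then $D^{1-t}E^t=\id$, and $D_j,E_j\ge z_j^2$ for all $j\ne0$. Define $A$ and $B$ by
\[
A^s=zz^*+(0\oplus D^s),\qquad B^s=zz^*+(0\oplus E^s).
\]
Let $T$ be the identity matrix with its zeroth column replaced by $z$. It is invertible, and
$A^s=T(1\oplus D^s)T^*$, $B^s=T(1\oplus E^s)T^*$. By congruence invariance, $H=A^s\,\sharp_t\,B^s$ equals $TT^*$. Hence
\[
\langle e_0,H^{-1}e_0\rangle=\|T^{-1}e_0\|^2=\frac1\epsilon\Big(1+\sum_{j\ne0}z_j^2\Big)\le\frac3\epsilon.
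\]
As $x\mapsto x^{-r}$ is convex, Jensen's inequality gives $\langle e_0,H^re_0\rangle\ge(\epsilon/3)^r$. This is (\ref{eq:lower}).

To prove (\ref{eq:upper}), let $\Delta=0\oplus D^s$, $R_x=(\Delta+x)^{-1}$ and $\varphi(x)=1+\langle z,R_xz\rangle$.
Then $(A^s+x)^{-1}=R_x-R_xzz^*R_x/\varphi(x)$, and (\ref{eq:int}) gives
\[
A=(0\oplus D)+\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{R_xzz^*R_x}{\varphi(x)}\,x^\theta\,dx.
\]
The matrix $R_x$ is diagonal with entries at most $1/x$. Therefore
\[
\diag(A)\le(0\oplus D)+\beta\diag(zz^*)\le(1+\beta)(\epsilon\oplus D),
\]
where $\beta=\int_0^\infty x^{\theta-2}\varphi(x)^{-1}\,dx$. We split this integral into three kinds of pieces.
\begin{itemize}
\item On $[1,\infty)$ we have $\varphi\ge1$, and the contribution is at most $s/(s-1)$.
\item On $[2^{-js},2^{-(j-1)s}]$, for $j=1,\ldots,m$, we have $\varphi(x)\ge z_j^2/(D_j^s+x)\ge2^{-j-1}/x$.
The contribution is at most $2^{j+1}\int_0^{2^{-(j-1)s}}x^{\theta-1}\,dx=4s$.
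\item On $(0,\epsilon^s]$ we have $\varphi(x)\ge\epsilon/x$, and the contribution is at most $s$.
\end{itemize}
Thus $\beta=O(m)$, and $A\le(2m+1)\diag(A)$ proves the first half of (\ref{eq:upper}).
The second half follows in the same way, using the indices $-j$.

\medskip

Suppose next that $s<1<r$. We use the indices $0,1,2$, and take $D=E=\id_2$. With $\delta=\epsilon^{s/2}$, let
\[
P=\left(\begin{array}{cc}2&1\\1&1\end{array}\right),\qquad
U=1\oplus\left(\begin{array}{cc}\cos\delta&\sin\delta\\-\sin\delta&\cos\delta\end{array}\right),\qquad
V=\delta\,\id_2\oplus1,
\]
and put
\[
A=U(\epsilon P^{1/s}\oplus1)U^*,\qquad B=\epsilon\,\id_2\oplus1.
\]
Then $\langle e_0,Ae_0\rangle=O(\epsilon)$, and $A\le\id$ for large $m$. Since $A\le3\diag(A)$, (\ref{eq:upper}) holds.

We have $B^s=V^2$ and $A^s=VX_\delta V$, where $X_\delta=(V^{-1}UV)(P\oplus1)(V^{-1}UV)^*$. As $\delta\to0$,
\[
V^{-1}UV\to\left(\begin{array}{ccc}1&0&0\\0&1&1\\0&0&1\end{array}\right),\qquad
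X_\delta\to X_0=\left(\begin{array}{ccc}2&1&0\\1&2&1\\0&1&1\end{array}\right)>0.
\]
Let $Q=X_0^{1-t}$. The $(0,2)$ entry of $(X_0+x)^{-1}$ is $1/\det(X_0+x)>0$, so $Q_{02}<0$ by (\ref{eq:int}).
Congruence invariance gives $H=A^s\,\sharp_t\,B^s=VX_\delta^{1-t}V$, and this tends to $Q_{22}e_2e_2^*$.
Hence the largest eigenvalue $h$ of $H$ tends to $Q_{22}>0$, and a corresponding unit eigenvector $\psi$ can be chosen to tend to $e_2$.
The zeroth component of the eigenvalue equation reads
\[
h\psi_0=\delta\,(X_\delta^{1-t}V\psi)_0=\delta\,(Q_{02}+o(1)).
\]
Consequently,
\[
\langle e_0,H^re_0\rangle\ge h^r|\psi_0|^2=\big(Q_{22}^{r-2}Q_{02}^2+o(1)\big)\epsilon^s,
\]
which proves (\ref{eq:lower}).
\qed

\bigskip

With these lemmas in hand we turn to the two main results. The first covers every unitarily invariant norm.
\begin{theorem}\label{th:ui}
Let $\bA_1,\ldots,\bA_K$ be $n$-tuples of positive definite $d\times d$ matrices, and let $r,s\ge1$.
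Then, for every unitarily invariant norm,
\be
|||\sum_{k=1}^K\Lambda(\bA_k^s)^r|||\le|||\Big(\sum_{k=1}^K\Lambda(\bA_k)\Big)^{rs}|||
\le|||\Lambda\Big(\sum_{k=1}^K\bA_k\Big)^{rs}|||. \label{eq:ui}
\ee
\end{theorem}
\textit{Proof.}
The second inequality holds because $F\le\Lambda(\bS)$. For the first, the main step is
\be
\lambda\Big(\sum_kH_k\Big)\prec_w\lambda^s(F). \label{eq:key}
\ee
Fix $m\in\{1,\ldots,d\}$, and put $b=\lambda_m(F)^{s-1}$ and $g(x)=(x^s-bx)_+$.
With $Y_k$ as in Lemma \ref{lem:ratio}, we have $Y_k\le b\,\id+(Y_k-b)_+$. Therefore
\be
H_k\le bG_k+R_k,\qquad R_k=G_k^{1/2}(Y_k-b)_+G_k^{1/2}\ge0. \label{eq:split}
\ee
Lemma \ref{lem:ratio} implies $(\lambda(Y_k)-b)_+\prec_w(\lambda^{s-1}(G_k)-b)_+$.
Using (\ref{eq:horn}) and then summation by parts, we find
\beas
\tr R_k&\le&\sum_{i=1}^d\lambda_i(G_k)\,(\lambda_i(Y_k)-b)_+\\
&\le&\sum_{i=1}^d\lambda_i(G_k)\,(\lambda_i(G_k)^{s-1}-b)_+=\tr g(G_k).
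\eeas
The function $g$ is convex and non-negative, and $g(0)=0$. By (\ref{eq:super}) and the choice of $b$,
\[
\sum_k\tr R_k\le\tr g(F)=\sum_{i=1}^m\big(\lambda_i(F)^s-b\lambda_i(F)\big).
\]
Sum (\ref{eq:split}) over $k$ and take the $m$-th Ky Fan norm, which is at most the trace norm. This gives
\[
\sum_{i=1}^m\lambda_i\Big(\sum_kH_k\Big)\le b\sum_{i=1}^m\lambda_i(F)+\sum_k\tr R_k\le\sum_{i=1}^m\lambda_i(F)^s,
\]
and (\ref{eq:key}) is proved. Finally, (\ref{eq:super}) with $f(x)=x^r$, followed by (\ref{eq:key}), yields
$\lambda(\sum_kH_k^r)\prec_w\lambda^r(\sum_kH_k)\prec_w\lambda^{rs}(F)$.
\qed

\bigskip

The second result determines the admissible exponents for each Schatten norm.
Its case $p=\infty$ shows that neither of the assumptions $r\ge1$ and $s\ge1$ in Theorem \ref{th:ui} can be relaxed.
\begin{theorem}\label{th:range}
Let $1\le p\le\infty$ and $r,s>0$, and put $a=\min(s,1)$. If
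\be
1-\min(r,s)\le\frac1p\Big(1-\frac1{\max(r,s)}\Big), \label{eq:range}
\ee
then all tuples $\bA_1,\ldots,\bA_K$ of positive definite matrices, with sum $\bS$, satisfy
\be
\Big\|\sum_{k=1}^K\Lambda(\bA_k^s)^r\Big\|_p\le\big\|\Lambda(\bS^a)^{rs/a}\big\|_p. \label{eq:schatten}
\ee
If (\ref{eq:range}) fails, then for every $C>0$ there exist $d$, $K$ and tuples $\bA_k$ such that $S_1,\ldots,S_n$ commute and
\be
\Big\|\sum_{k=1}^K\Lambda(\bA_k^s)^r\Big\|_p>C\,\big\|(S_1^{w_1}\cdots S_n^{w_n})^{rs}\big\|_p. \label{eq:fail}
\ee
\end{theorem}
\textit{Proof.}
Assume (\ref{eq:range}). If $r,s\ge1$, Theorem \ref{th:ui} applies.
Otherwise (\ref{eq:range}) forces $p<\infty$, $rs\ge1$, and either $r<1<s$ or $s<1<r$.
Put $u=pr$. Condition (\ref{eq:range}) then reads $r\ge r_0$, where
\[
r_0=\frac{su}{su+s-1}<1\quad\mbox{if }s>1,\qquad r_0=1+u(1-s)>1\quad\mbox{if }s<1.
\]
With $p_0=u/r_0\ge p$, inequality (\ref{eq:super}) for $f(x)=x^{r/r_0}$ gives
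$\|\sum_kH_k^r\|_p\le\|\sum_kH_k^{r_0}\|_{p_0}^{r/r_0}$.
The right-hand side of (\ref{eq:schatten}) is $\|\Lambda(\bS^a)^{s/a}\|_u^r$, so it is enough to treat the pair $(r_0,p_0)$.
In other words, we may assume that equality holds in (\ref{eq:range}).
Choose $Z\ge0$ with $\|Z\|_{p'}=1$ and $\|\sum_kH_k^r\|_p=\sum_k\tr ZH_k^r$.

\medskip

Let $r<1<s$, and put $v=prs\ge1$. Equality in (\ref{eq:range}) gives
\[
(s-1)r=v(1-r),\qquad v'=rp'.
\]
Thus $W=Z^{1/r}$ has $\|W\|_{v'}=1$. Let $T_k=G_k^{1/2}WG_k^{1/2}$.
The matrix $W^{1/2}H_kW^{1/2}$ has the same eigenvalues as $Y_kT_k$.
By (\ref{eq:araki}), (\ref{eq:horn}) and Lemma \ref{lem:ratio},
\[
\tr ZH_k^r\le\tr(W^{1/2}H_kW^{1/2})^r\le\sum_{i=1}^d\lambda_i(G_k)^{(s-1)r}\lambda_i(T_k)^r.
\]
Sum over $k$, apply H\"older's inequality to the double sum, and use (\ref{eq:super}) with $f(x)=x^v$:
\beas
\sum_k\tr ZH_k^r&\le&\Big(\sum_k\tr G_k^v\Big)^{1-r}\Big(\sum_k\tr T_k\Big)^r\\
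&\le&(\tr F^v)^{1-r}(\tr WF)^r\\
&\le&\|F\|_v^{(s-1)r}\,\|F\|_v^r=\|F^{rs}\|_p.
\eeas
Since $F\le\Lambda(\bS)$, this proves (\ref{eq:schatten}).

\medskip

Let $s<1<r$, and put $M=\Lambda(\bS^s)$. Equality in (\ref{eq:range}) now gives
\[
r-1=u(1-s),\qquad s=\frac1{p'}+\frac1u.
\]
In particular, $u\ge1/s$. By H\"older's inequality,
\[
\tr ZH_k^r=\tr(H_k^{1/2}ZH_k^{1/2})H_k^{r-1}\le\big(\tr(Z^{1/2}H_kZ^{1/2})^{1/s}\big)^s(\tr H_k^u)^{1-s}.
\]
Sum over $k$ and apply the scalar H\"older inequality. Lemma \ref{lem:trace} bounds both resulting sums,
the first with exponent $1/s$ and $W=Z^{1/2}$, the second with exponent $u$ and $W=\id$. We obtain
\beas
\sum_k\tr ZH_k^r&\le&\|Z^{1/2}MZ^{1/2}\|_{1/s}\,\|M\|_u^{r-1}\\
&\le&\|Z\|_{p'}\,\|M\|_u^r=\|M^r\|_p,
\eeas
which is (\ref{eq:schatten}).

\medskip

Assume now that (\ref{eq:range}) fails. If $rs<1$, take $d=1$ and all $A_{k,j}=1$.
Then (\ref{eq:fail}) becomes $K>CK^{rs}$, which holds for large $K$.
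So let $rs\ge1$. Then $p>1$ and $\mu=\min(r,s)<1<\max(r,s)$.
Since $\Lambda(A,B,\ldots,B)=A\,\sharp_t\,B$ with $t=1-w_1$, it suffices to construct pairs $(A_k,B_k)$.

Take $A,B,D,E$ from Lemma \ref{lem:block}, and let
\[
\gamma=\frac1{prs}\in[0,1),\qquad N=\big\lceil\epsilon^{-1/(1-\gamma)}\big\rceil.
\]
Then $N\ge2^m$ and $N^\gamma\le N\epsilon\le2N^\gamma$.
We work on $\mathbb{C}e_0\oplus(\mathbb{C}^\ell)^{N}$.
Let $J_k$ be the isometry from $\mathbb{C}e_0\oplus\mathbb{C}^\ell$ into this space that fixes $e_0$ and identifies $\mathbb{C}^\ell$ with its $k$-th copy.
Define the diagonal matrices
\[
\bar A=2cm^2(N\epsilon\oplus D\oplus\cdots\oplus D),\qquad\bar B=2cm^2(N\epsilon\oplus E\oplus\cdots\oplus E).
\]
By (\ref{eq:upper}), $\sum_kJ_kAJ_k^*\le\bar A/2$ and $\sum_kJ_kBJ_k^*\le\bar B/2$. For $k=1,\ldots,N$, put
\[
A_k=J_kAJ_k^*+\eta(\id-J_kJ_k^*),\qquad B_k=J_kBJ_k^*+\eta(\id-J_kJ_k^*).
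\]
If $\eta>0$ is small enough, the matrices $A_{N+1}=\bar A-\sum_{k\le N}A_k$ and $B_{N+1}=\bar B-\sum_{k\le N}B_k$ are positive definite as well.
This gives $K=N+1$ pairs with commuting sums $\bar A$ and $\bar B$.

For $k\le N$, the range of $J_k$ reduces both $A_k$ and $B_k$. Hence (\ref{eq:lower}) gives
\[
\Big\|\sum_{k=1}^K(A_k^s\,\sharp_t\,B_k^s)^r\Big\|_p\ge\sum_{k=1}^N\langle e_0,(A_k^s\,\sharp_t\,B_k^s)^re_0\rangle
\ge\frac{N\epsilon^\mu}{c}\ge\frac{N^{1-\mu+\mu\gamma}}{c}.
\]
On the other hand, $D^{1-t}E^t=\id$ and $(N\epsilon)^{rs}\le2^{rs}N^{1/p}$, so
\[
\big\|(\bar A^{1-t}\bar B^t)^{rs}\big\|_p=(2cm^2)^{rs}\big\|(N\epsilon)^{rs}\oplus\id_{N\ell}\big\|_p=O(m^{2rs+1}N^{1/p}).
\]
Since $\mu\gamma=1/(p\max(r,s))$, the failure of (\ref{eq:range}) says exactly that $1-\mu+\mu\gamma>1/p$.
As $N\ge2^m$, the ratio of the two norms tends to infinity with $m$.
\qed

\bigskip

We now compare these theorems with earlier work. Let $n=2$, and write $A=\sum_kA_k$, $B=\sum_kB_k$ and $\sharp=\sharp_{1/2}$.
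The choice $s=2$, $r=1$ in Theorem \ref{th:ui}, together with (\ref{eq:LE}), (\ref{eq:araki}) and Weyl's majorant theorem, gives
\[
|||\sum_{k=1}^KA_k^2\,\sharp\,B_k^2|||\le|||(A\,\sharp\,B)^2|||\le|||A^{1/2}BA^{1/2}|||\le|||AB|||.
\]
When $A_k$ commutes with $B_k$, the summands are $A_kB_k$.
By continuity we recover Audenaert's inequality $|||\sum_kA_kB_k|||\le|||AB|||$ for commuting positive semidefinite pairs \cite{audenaert},
which answered a question of Bourin \cite{bourin} and was reproved by Lin \cite{lin}.

The search for non-commutative versions of that inequality led Freewan and Hayajneh to conjecture (see \cite{FH2}, Conjecture 1.4) that
\be
|||\sum_{k=1}^K(A_k^s\,\sharp_t\,B_k^s)^r|||\le
|||\big(A^{(1-t)rs\alpha/2}B^{trs\alpha}A^{(1-t)rs\alpha/2}\big)^{1/\alpha}||| \label{eq:FH}
\ee
for all $t\in[0,1]$, all $\alpha>0$, and all $r,s>0$ with $rs\ge1$.
Dinh \cite{dinh} had obtained the case $s=1$, $r\ge1$ by combining (\ref{eq:super}) with (\ref{eq:concave}), and we have used that combination above.
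Freewan and Hayajneh \cite{FH1,FH2} proved (\ref{eq:FH}) for $t=1/2$, $s\ge2$, $r\ge1$ and $r\alpha\ge1$,
which includes a conjecture of Dinh, Ahsani and Tam \cite{DAT}. They left $1<s<2$ open even for $t=1/2$.

By (\ref{eq:araki}) and the Lie--Trotter formula, the matrix on the right of (\ref{eq:FH}) log-majorises $\exp(rs((1-t)\log A+t\log B))$.
By (\ref{eq:LE}), it therefore log-majorises $(A^a\,\sharp_t\,B^a)^{rs/a}$ for every $a>0$.
When $A$ and $B$ commute, it equals $(A^{1-t}B^t)^{rs}$.
For $t=0$ or $t=1$ the conjecture is just (\ref{eq:super}), and the two theorems decide all remaining cases:

\medskip
\noindent\emph{For every $t\in(0,1)$ and $\alpha>0$, inequality (\ref{eq:FH}) holds in all dimensions and for all unitarily invariant norms
if and only if $r\ge1$ and $s\ge1$. It holds in all dimensions for the Schatten $p$-norm if and only if (\ref{eq:range}) is satisfied.}
\medskip

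In particular, the conjectured range $rs\ge1$ is correct for the trace norm and for no other Schatten norm.
Our counterexamples for $rs\ge1$ have growing dimension, and we do not determine the range in a fixed dimension.

\bigskip

The value $a=\min(s,1)$ in (\ref{eq:schatten}) cannot be increased, even in dimension two. To see this, let $0<\eta<1$ and
\[
\Pi=\left(\begin{array}{cc}1&0\\0&0\end{array}\right),\qquad
C_\pm=\left(\begin{array}{cc}2&\pm\eta\\ \pm\eta&\eta^2\end{array}\right)\ge\Pi.
\]
We claim that $C_+^b\,\sharp_t\,C_-^b\to0$ as $\eta\to0$, for every $b>1$.
The eigenvalues of $C_\pm$ are $2+O(\eta^2)$ and $O(\eta^2)$, and the leading eigenvector is $(1,\pm\eta/2+O(\eta^3))^T$.
With $V=1\oplus\eta$ and $y_\pm=(1,\pm1/2)^T$, it follows that $V^{-1}C_\pm^bV^{-1}\to2^by_\pm y_\pm^*$.
Let $T$ have columns $y_+$ and $y_-$.
For any $\delta>0$, the two matrices $V^{-1}C_\pm^bV^{-1}$ are eventually bounded above by
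$T(2^{b+1}\oplus\delta)T^*$ and $T(\delta\oplus2^{b+1})T^*$, respectively.
The mean of these bounds is $O(\delta^{\min(t,1-t)})$, which proves the claim.

Now let $L=\Pi/2+\nu\,\id$, with $\nu>0$ so small that $C_\pm-L>0$.
If $a>s$, take the single pair $(C_+^{1/s},C_-^{1/s})$.
If $a>1$, take the two pairs $(L,L)$ and $(C_+-L,C_--L)$.
The left-hand side of (\ref{eq:schatten}) is at least $2^{-r}$ in the first case and $2^{-rs}$ in the second,
while the right-hand side tends to $0$.

\bigskip

Theorem \ref{th:ui} also extends Audenaert's inequality to any number of factors.
If the positive definite matrices $A_{k,1},\ldots,A_{k,n}$ commute for each $k$, then equal weights, $s=n$ and $r=1$ give
\[
|||\sum_{k=1}^KA_{k,1}\cdots A_{k,n}|||\le|||\Lambda(\bS)^n|||\le|||\exp\sum_{j=1}^n\log S_j|||.
\]
Already for $n=3$, the last matrix cannot be replaced by the product $S_1\cdots S_n$, whatever constant is allowed.
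Indeed, let $S_1=C_+$, $S_2=1\oplus4\eta^{-2}$ and $S_3=C_-$. These are the sums of the four commuting positive semidefinite triples
\[
(\Pi,\Pi,\Pi),\quad(S_1-\Pi,0,0),\quad(0,S_2-\Pi,0),\quad(0,0,S_3-\Pi).
\]
The products of the triples add up to $\Pi$, whereas
\[
S_1S_2S_3=\left(\begin{array}{cc}0&2\eta\\-2\eta&3\eta^2\end{array}\right)\to0\qquad\mbox{as }\eta\to0.
\]
Adding a small multiple of $\id$ to every matrix makes this example positive definite.

\end{document}
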